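\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Fid}{\mathbf{F}_{\mathrm{id}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ido}{\mathsf{id}}
\newcommand{\subst}{\mathsf{subst}}

\title{Distributive Laws in Substructural Contexts,\\ Checked on Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujii, Tsai, Montacute, and Hasuo construct a canonical distributive law
$ST\to TS$ from a $\W$-operadic monad $S$ and a $\W$-commutative monad $T$,
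for any verbal category $\W$. We give a short proof of their theorem in its
full generality. It rests on one fact: a homomorphism out of a free
$T$-algebra is determined by its values on generators. This fact extends to
functions of several arguments that are \emph{linear from left to right},
whether or not $T$ is commutative, and each axiom of the distributive law
then needs checking only on generators. No coherence property of strengths or
of lax monoidal functors is used. The argument also gives a necessary and
sufficient condition for compatibility with the multiplication of $T$.
\end{abstract}

\section{Introduction}

\paragraph{Distributive laws}
Two computational effects, modeled by monads $S$ and $T$ on $\Set$, can be
combined into a monad $TS$ if there is a \emph{distributive law}
$\delta\colon ST\to TS$~\cite{Beck}. Many pairs of monads admit no such
law~\cite{ZM}, so theorems that supply whole families of them are valuable.

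\paragraph{Substructural contexts}
One such theorem is due to Fujii, Tsai, Montacute, and
Hasuo~\cite[Thm.~42]{FTMH}. Its parameter is a \emph{verbal category}
$\W$~\cite{Tronin}, which specifies the permitted ways of exchanging,
discarding, and copying variables. If $S$ is induced by a $\W$-operad and $T$
is $\W$-commutative, then $S$ distributes over the endofunctor $T$. It
distributes over the monad $T$ if, in addition, $T$ is commutative or all
operations of the operad have arity at most one.

\paragraph{Two approaches: pasting diagrams and preserving equations}
The proof in~\cite{FTMH} first collects coherence properties of the strength
and the lax monoidal structure of $T$, and then pastes them into one diagram
for each axiom. Earlier results for commutative $T$~\cite{MM,DPS,Parlant} go
through algebras instead: they lift the operations of $S$ along $T$ and show
that its equations are preserved. Both approaches rely on monoidal coherence.

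\paragraph{Checking on generators (\S\ref{sec:seq})}
We follow the familiar proof that a monoid algebra is associative: both sides
are multilinear, and they agree on basis elements. The obstacle is that the
theorem allows noncommutative $T$, for which the relevant functions are not
multilinear. They are, however, linear in each argument \emph{once the
arguments to its left are generators}. We call such functions
\emph{sequential}. This weaker property still determines a function from its
values on generators, and it is preserved by the substitutions we need.

\paragraph{Canonical distributive laws (\S\ref{sec:law})}
The monad $S$ is defined by three equations, giving its action on functions,
its unit, and its multiplication. Replacing each function in them by its
unique sequential lift yields, respectively, the naturality of $\delta$ and
its compatibility with $\eta^S$ and $\mu^S$. Compatibility with $\eta^T$ is
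part of being a lift. Compatibility with $\mu^T$ is one more check on
generators.

\paragraph{Contributions and organization}
After the definitions in \S\ref{sec:prelim}, we present the following.
\begin{itemize}
\item A complete proof of \cite[Thm.~42]{FTMH}. It consists of
  Lem.~\ref{lem:key} and \S\S\ref{subsec:construction}--\ref{subsec:axioms},
  and it cites no other result.
\item An exact criterion for compatibility with $\mu^T$
  (Prop.~\ref{prop:criterion}). For non-symmetric operads it shows that the
  additional conditions in the theorem cannot be weakened
  (Cor.~\ref{cor:sharp}).
\end{itemize}
Only the proofs of these two supplements are postponed to
Appendix~\ref{sec:proofs}.

\paragraph{Related work}
The theorem and the formula for $\delta$ are from~\cite{FTMH}. The idea
closest to our method is Kock's \emph{partial
linearity}~\cite{Kock71,Kock12}. In particular, \cite[\S\S4--5]{Kock12}
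characterizes the binary map $TX\times TY\to T(X\times Y)$ by extending
linearly in one argument at a time; this is essentially the binary case of
Lem.~\ref{lem:key}(1). Multilinear maps of any arity for monoidal monads are
treated in~\cite{AHL}, and argument-by-argument extension for relative
pseudomonads in~\cite{Slattery}. Our contribution is to organize the whole
proof, including its noncommutative part, around this uniqueness principle.
Other proofs of special cases are discussed in \S\ref{subsec:comparison}.

\section{Preliminaries}\label{sec:prelim}

All monads are on $\Set$, and $n\in\mathbb N$ is identified with
$\{0,\dots,n-1\}$. For $\alpha\colon m\to n$ and $\vec x\in X^n$ we put
$\vec x\alpha=X^\alpha(\vec x)=(x_{\alpha(i)})_{i\in m}$. We write $f^n$ for
$f\times\dots\times f$, and we suppress the rebracketing of tuples.

Throughout, $(T,\eta,\mu)$ is a monad. The elements $\eta x\in TX$ are called
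\emph{pure}, and a tuple is pure if all its entries are. A function
$h\colon TX\to TY$ is \emph{linear} if $h\circ\mu=\mu\circ Th$, that is, if
it is a homomorphism of free $T$-algebras. The monad laws give two facts.
\begin{itemize}
\item[(L1)] Each $Tf$ and each $\mu_X$ is linear, and so is any composite of
  linear functions.
\item[(L2)] Linear functions that agree on pure elements are equal, since a
  linear $h$ satisfies $h=h\circ\mu\circ T\eta=\mu\circ T(h\circ\eta)$.
\end{itemize}

\subsection{$\W$-Operadic Monads}

A \emph{verbal category} $\W$ is a subcategory of the category of finite
ordinals and functions that contains all objects and is closed under
blockwise substitution. A \emph{$\W$-operad} consists of a functor
$O\colon\W\to\Set$, an element $\ido\in O_1$, and functions
$\subst\colon O_n\times\prod_{j\in n}O_{m_j}\to O_{m_0+\dots+m_{n-1}}$,
subject to unit, associativity, and equivariance laws
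\cite[Defs~1 and~2]{Tronin}. The closure condition and these laws serve only
to make the following a monad; our proof never refers to them.

\begin{definition}[the monad induced by $O$ {\cite[\S3.3]{FTMH}}]
The set $SX$ is the quotient of $\sum_n O_n\times X^n$ by the equivalence
relation generated by $(p,\vec x\alpha)\sim(\alpha p,\vec x)$, for
$\alpha\colon m\to n$ in $\W$, $p\in O_m$, and $\vec x\in X^n$. Here
$\alpha p=(O\alpha)(p)$. Write $[p,\vec x]$ for the class of $(p,\vec x)$,
and for $p\in O_n$ let
\[
  \kappa^p_X\colon X^n\to SX,\qquad \vec x\mapsto[p,\vec x].
\]
The monad $(S,\eta^S,\mu^S)$ is defined by the equations
\begin{align}
  Sf\circ\kappa^p_X&=\kappa^p_Y\circ f^n, \tag{S1}\label{S1}\\
  \eta^S_X&=\kappa^{\ido}_X, \tag{S2}\label{S2}\\
  \mu^S_X\circ\kappa^q_{SX}\circ\textstyle\prod_{j\in n}\kappa^{p_j}_X
     &=\kappa^{\subst(q,\vec p)}_X, \tag{S3}\label{S3}
\end{align}
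for $f\colon X\to Y$, $p,q\in O_n$, and $p_j\in O_{m_j}$.
\end{definition}

\subsection{$\W$-Commutative Monads}

Let $i_x(y)=(x,y)=j_y(x)$. The two maps
$\psi,\psi'\colon TX\times TY\to T(X\times Y)$ of Kock~\cite{Kock70} are
\begin{equation}\label{eq:psi}
  \psi(t,u)=\bigl(\mu\circ T(x\mapsto Ti_x(u))\bigr)(t),\qquad
  \psi'(t,u)=\bigl(\mu\circ T(y\mapsto Tj_y(t))\bigr)(u).
\end{equation}
The monad $T$ is \emph{commutative} if $\psi=\psi'$. Define
$\psi^{(n)}\colon(TX)^n\to T(X^n)$ by $\psi^{(0)}=\eta_1$, $\psi^{(1)}=\id$,
and $\psi^{(n+1)}=\psi\circ(\psi^{(n)}\times\id)$ for $n\ge1$. (The
bracketing is immaterial; see Rem.~\ref{rem:coherence}.)

\begin{definition}[$\W$-commutative monad {\cite[Def.~32]{FTMH}}]
The monad $T$ is \emph{$\W$-commutative} if
\begin{equation}\label{eq:Wcomm}
  \psi^{(m)}(\vec t\alpha)=T(X^\alpha)\bigl(\psi^{(n)}(\vec t\,)\bigr)
\end{equation}
for all $\alpha\colon m\to n$ in $\W$, all sets $X$, and all
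$\vec t\in(TX)^n$.
\end{definition}

\section{Sequential Functions}\label{sec:seq}

In this section $T$ is an arbitrary monad.

\subsection{Lifts and Their Uniqueness}

\begin{definition}[sequential function, lift]
Let $n\ge0$. A function $F\colon\prod_{i\in n}TX_i\to TY$ is
\begin{itemize}
\item \emph{multilinear} if it is linear in each argument whenever the other
  arguments are fixed;
\item \emph{sequential} if it is linear in each argument whenever the other
  arguments are fixed and those to its left are pure.
\end{itemize}
We say that $F$ \emph{lifts} $f\colon\prod_{i\in n}X_i\to Y$ if $F$ is
sequential and $F(\eta x_0,\dots,\eta x_{n-1})=\eta f(\vec x)$ for all
$\vec x$.
\end{definition}

For instance, $Tf$ lifts a unary function $f$, by (L1) and the naturality of
$\eta$.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item[(1)] Sequential functions that agree on pure tuples are equal. In
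  particular, a function has at most one lift.
\item[(2)] If $G$ lifts $g$ and each $F_j$ lifts $f_j$, then
  $G\circ\prod_jF_j$ lifts $g\circ\prod_jf_j$. If $G$ and all $F_j$ are
  multilinear, so is $G\circ\prod_jF_j$.
\item[(3)] The function $\psi^{(n)}$ lifts the identity of $X^n$. It is
  multilinear if $T$ is commutative or $n\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show, for $k=n,\dots,0$, that the two functions agree whenever the
first $k$ arguments are pure. The case $k=n$ is the hypothesis. To pass from
$k+1$ to $k$, fix pure arguments before position $k$ and arbitrary ones after
it. This leaves two linear functions that agree on pure elements, and (L2)
applies.

(2) The values on pure tuples are as required. Now vary one argument of $F_j$
and fix all others, with those to its left pure. Then $F_0,\dots,F_{j-1}$
take fixed pure values, and $F_{j+1},F_{j+2},\dots$ take fixed values. So we
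are composing $F_j$, linear in the chosen argument, with $G$, linear in its
$j$-th argument. The result is linear by (L1). For multilinear functions the
same reasoning needs no purity.

(3) The cases $n\le1$ are immediate. By \eqref{eq:psi} and (L1), $\psi(t,u)$
is linear in $t$ and $\psi'(t,u)$ is linear in $u$. Hence $\psi$ is
multilinear if $T$ is commutative. For any $T$, the value
$\psi(\eta x,u)=Ti_x(u)$ is linear in $u$ and equals $\eta(x,y)$ at
$u=\eta y$, so $\psi$ lifts the identity of $X\times Y$. Both claims follow
by induction on $n$, using~(2).
\end{proof}

\begin{remark}\label{rem:coherence}
By (1) and (2), \emph{an equation between composites of functions remains
true when each function is replaced by its lift}. For example, all
bracketings of $\psi$ lift the identity, so they coincide. Thus our
$\psi^{(n)}$ is the one in~\cite{FTMH}.
\end{remark}

\subsection{An Example}

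\begin{example}[writer monad]
Let $TX=M\times X$ for a monoid $M$. The pure elements are the pairs $(1,x)$,
and a function is linear when it commutes with the left action of $M$. We
have $\psi\bigl((a,x),(b,y)\bigr)=(ab,(x,y))$. This is always linear in the
first argument. It is linear in the second exactly when $a$ is central, as
happens for $a=1$. So $\psi$ is sequential for every $M$, but multilinear
only for commutative $M$.
\end{example}

\section{Canonical Distributive Laws}\label{sec:law}

\begin{definition}[distributive law~\cite{Beck}]
A natural transformation $\delta\colon ST\to TS$ is a \emph{distributive law
of $S$ over the endofunctor $T$} if
\[
  \delta\circ\eta^ST=T\eta^S,\qquad
  \delta\circ\mu^ST=T\mu^S\circ\delta S\circ S\delta.
\]
It is a \emph{distributive law of $S$ over the monad $T$} if also
\[
  \delta\circ S\eta=\eta S,\qquad
  \delta\circ S\mu=\mu S\circ T\delta\circ\delta T.
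\]
We refer to these four equations as compatibility with $\eta^S$, $\mu^S$,
$\eta$, and $\mu$.
\end{definition}

\begin{theorem}[{\cite[Thm.~42]{FTMH}}]\label{thm:main}
Let $S$ be the monad induced by a $\W$-operad $O$, and let $T$ be a
$\W$-commutative monad. The formula
\begin{equation}\label{eq:delta}
  \delta_X[p,\vec t\,]=\delta^p_X(\vec t\,),\qquad\text{where}\quad
  \delta^p_X=T\kappa^p_X\circ\psi^{(n)}\colon(TX)^n\to TSX
  \quad(p\in O_n),
\end{equation}
defines a distributive law of $S$ over the endofunctor $T$, compatible with
$\eta$. It is a distributive law over the monad $T$ if
1)~$T$ is commutative, or 2)~$O_n=\emptyset$ for all $n>1$.
\end{theorem}

\begin{remark}
In \cite[\S5.1]{FTMH}, $\delta$ is obtained by applying $\psi^{(n)}$, then the
strength $\tau$, then $T$ of the quotient map $O_n\times X^n\to SX$. Since
$\tau(p,-)=Ti_p$, that is exactly \eqref{eq:delta}.
\end{remark}

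\subsection{The Construction}\label{subsec:construction}

Let $\alpha\colon m\to n$ be in $\W$ and $p\in O_m$. We have
$\kappa^p_X\circ X^\alpha=\kappa^{\alpha p}_X$, so \eqref{eq:Wcomm} gives
\[
  \delta^p_X(\vec t\alpha)
  =T(\kappa^p_X\circ X^\alpha)\bigl(\psi^{(n)}(\vec t\,)\bigr)
  =\delta^{\alpha p}_X(\vec t\,).
\]
Hence $\delta_X$ is well defined. This step is the same as in~\cite{FTMH},
and it is the only use of $\W$-commutativity. By Lem.~\ref{lem:key}(2)
and~(3),
\begin{equation}\label{eq:lift}
  \delta^p_X\ \text{ lifts }\ \kappa^p_X,
\end{equation}
and under condition 1) or 2) every $\delta^p_X$ is multilinear.

\subsection{The Axioms}\label{subsec:axioms}

\paragraph{Compatibility with $\eta$}
This says that $\delta_X[p,(\eta x_i)_i]=\eta[p,\vec x]$, which is contained
in \eqref{eq:lift}.

\paragraph{Naturality, and compatibility with $\eta^S$ and $\mu^S$}
In \eqref{S1}--\eqref{S3}, replace each $\kappa$ by its lift $\delta$, and
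each of $f$, $Sf$, $\eta^S_X$, $\mu^S_X$ by its image under $T$. By
Lem.~\ref{lem:key}(2), the two sides of each new equation lift the same
function. By Lem.~\ref{lem:key}(1), they are equal:
\begin{align*}
  TSf\circ\delta^p_X&=\delta^p_Y\circ(Tf)^n,\\
  T\eta^S_X&=\delta^{\ido}_X,\\
  T\mu^S_X\circ\delta^q_{SX}\circ\textstyle\prod_{j\in n}\delta^{p_j}_X
     &=\delta^{\subst(q,\vec p)}_X.
\end{align*}
These are the three required equations, evaluated at the general elements
$[p,\vec t\,]\in STX$, $t\in TX$, and
$[q,([p_j,\vec t^{\,(j)}])_{j\in n}]\in SSTX$, respectively.

\paragraph{Compatibility with $\mu$}
Evaluated at the elements $[p,\vec u]\in STTX$, this axiom says that the two
functions
\begin{equation}\label{eq:LR}
  L=\delta^p_X\circ(\mu_X)^n,\qquad
  R=\mu_{SX}\circ T\delta_X\circ\delta^p_{TX}
\end{equation}
of type $(TTX)^n\to TSX$ are equal. They agree on each pure tuple
$(\eta t_i)_i$: there $L$ has the value $\delta^p_X(\vec t\,)$, and by
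\eqref{eq:lift} $R$ has the value
$(\mu\circ T\delta_X)(\eta[p,\vec t\,])=\delta_X[p,\vec t\,]
=\delta^p_X(\vec t\,)$. The function $R$ is sequential, being a sequential
function followed by linear ones. Under 1) or 2), $\delta^p_X$ is
multilinear, and then so is $L$, because $\mu_X$ is linear. Therefore $L=R$
by Lem.~\ref{lem:key}(1). This proves Thm.~\ref{thm:main}.\qed

\subsection{An Exact Criterion}

Conditions 1) and 2) entered the proof only through the multilinearity of
$\delta^p_X$. That property is also necessary.

\begin{proposition}\label{prop:criterion}
The natural transformation $\delta$ of Thm.~\ref{thm:main} is a distributive
law over the monad $T$ iff $\delta^p_X$ is multilinear for all operations $p$
and all sets $X$.
\end{proposition}

Let $\Fid$ be the verbal category whose only morphisms are identities; its
operads are the non-symmetric operads.

\begin{corollary}\label{cor:sharp}
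For $\W=\Fid$, the natural transformation $\delta$ is a distributive law over
the monad $T$ iff condition 1) or 2) holds.
\end{corollary}

\begin{example}
For other $\W$, the criterion can hold when both conditions fail. Let $\W$
consist of the monotone injections and let every $O_n$ be a singleton, so
that $SX=1$. Let $TX$ be the set of formal affine combinations of elements of
$X$ with coefficients in a noncommutative ring. Then $T$ is not commutative,
but $T1=1$, so it is $\W$-commutative \cite[Prop.~36(2)]{FTMH}. Each
$\delta^p_X$ has a singleton as its codomain and is therefore multilinear.
\end{example}

\subsection{Comparison with Other Proofs}\label{subsec:comparison}

The proof in \cite[\S5.1 and Appendix~D.6]{FTMH} has five pasting diagrams,
one for well-definedness and one for each axiom. Their cells use the
following facts:
\begin{itemize}
\item the strength is compatible with the unitor, the associator, $\eta$, and
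  $\mu$;
\item $T$ is a lax monoidal functor~\cite{Kock70}, and $\eta$ and the
  strength are monoidal transformations \cite[Prop.~30]{FTMH}, the last by a
  calculation that is left to the reader;
\item $\mu$ is monoidal when $T$ is commutative \cite[Prop.~1.5]{Kock71}.
\end{itemize}
Our proof assumes none of these. Lem.~\ref{lem:key} takes their place, and it
is proved from the monad laws alone.

The route through algebras~\cite{MM,DPS,Parlant} treats special cases. In
\cite{DPS}, for example, one builds a law for a free monad, proves that
equations are preserved, and passes to a quotient, using the correspondence
between distributive laws and Eilenberg--Moore liftings. None of these steps
occurs here. For finitary containers, compatibility with $\mu$ also follows
from the laws of traversals \cite[Lem.~4.1]{JR}, again via the monoidality of
$\mu$. Finally, Mulry \cite[\S4]{Mulry} treats $\psi$ and free monads by
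calculations in do-notation. Such calculations expand both sides of an axiom
at arbitrary elements of $TX$, whereas we evaluate them only at pure ones.

\section{Conclusions and Future Work}

We derived the canonical distributive law of~\cite{FTMH} from the uniqueness
of sequential lifts. The same principle shows that compatibility with the
multiplication of $T$ amounts to multilinearity. Since Kock's partial
linearity makes sense for strong monads on monoidal categories, it would be
natural to try the argument over bases other than $\Set$.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Prop.~\ref{prop:criterion}}

Sufficiency was shown in \S\ref{subsec:axioms}. Conversely, if $\delta$ is
compatible with $\mu$, then $L=R$ in \eqref{eq:LR}, so $L$ is sequential. For
each $i\in n$, the unit laws give
\[
  \delta^p_X(\vec t\,)
  =L\bigl(\eta t_0,\dots,\eta t_{i-1},\,(T\eta)(t_i),\,
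          \eta t_{i+1},\dots,\eta t_{n-1}\bigr).
\]
The right-hand side is linear in $t_i$, since $T\eta$ is linear and the
arguments to its left are pure.\qed

\subsection{Proof of Cor.~\ref{cor:sharp}}

One direction is Thm.~\ref{thm:main}. For the other, suppose that $\delta$ is
compatible with $\mu$ and that $p\in O_n$ with $n\ge2$. We show that
$\psi=\psi'$ on $TX\times TY$. The last step below is Kock's observation that
bilinearity of $\psi$ implies commutativity \cite[Prop.~1.5]{Kock71}; see
also \cite[Thm.~3.18]{Mulry}.

If $T(X\times Y)$ is empty, there is nothing to prove. Otherwise, let
$Z=X+Y+\{a\}$, with coprojections $\iota$ and $\iota'$ from $X$ and $Y$. Since
$SZ=\sum_mO_m\times Z^m$, the function
\[
  e\colon X\times Y\to SZ,\qquad e(x,y)=[p,(\iota x,\iota'y,a,\dots,a)]
\]
is injective. So there is $k\colon SZ\to T(X\times Y)$ with $k\circ e=\eta$.
By Prop.~\ref{prop:criterion} and (L1), the function
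\[
  F(t,u)=(\mu\circ Tk)\bigl(\delta^p_Z(T\iota(t),T\iota'(u),
          \eta a,\dots,\eta a)\bigr)
\]
is multilinear. By \eqref{eq:lift}, $F(\eta x,\eta y)=k(e(x,y))=\eta(x,y)$.
Hence $F=\psi$ by Lem.~\ref{lem:key}(1). Thus $\psi(t,-)$ is linear, as is
$\psi'(t,-)$. By \eqref{eq:psi}, both send $\eta y$ to $Tj_y(t)$, so they are
equal by (L2).\qed

\end{document}
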